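\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Reay's conjecture in every dimension, for $k$ much smaller than $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T(d,r,k)$ be the least number of points in $\R^d$ that guarantees a partition into $r$ parts, every $k$ of whose convex hulls meet. Reay conjectured that $T(d,r,k)$ equals the Tverberg number $(d+1)(r-1)+1$ for all $2\le k\le r$. Perles and Sigron proved this for $k\ge\lfloor\frac{d+3}{2}\rfloor$, and suggested that it might fail for any fixed $k<r$ once $d$ is large. We prove the conjecture in every dimension when $k\ge 170\,(r\ln r)^{2/3}$. A simpler version of the construction proves it for every $r$ when $k\ge 2\sqrt{d+1}-1$.
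\end{abstract}

\maketitle

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$ and $T(d,r)=(d+1)(r-1)+1$. Our starting point is the following theorem.

\begin{thm}[Tverberg \cite{T}]
Every list of at least $T(d,r)$ points in $\R^d$ can be split into $r$ parts whose convex hulls have a common point.
\end{thm}

One point fewer does not suffice; see \cite{BS} for a survey. Reay \cite{Re} asked whether points can be saved by requiring only that every $k$ of the $r$ hulls meet. Let $T(d,r,k)$ be the least length of a list for which such a partition always exists. Then $T(d,r,k)\le T(d,r)$, and Helly's theorem gives equality for $k\ge d+1$. Reay proved equality for $d=2$ and for $(d,r,k)=(3,3,2)$, and proposed the general statement.

\begin{conjecture}[Reay]
$T(d,r,k)=T(d,r)$ whenever $2\le k\le r$.
\end{conjecture}

The main theorem of Perles and Sigron \cite{PS} confirms the conjecture for $k\ge\lfloor\frac{d+3}{2}\rfloor$. They also settled the range $d+1<\frac{rk}{r-k}$ and the triples $(3,4,2)$ and $(5,3,2)$. Asada et al.\ \cite{A} proved the general bound $T(d,r,k)\ge r(\frac{k-1}{k}d+1)$, and a colored analogue of the conjecture for $k>\lceil r/2\rceil$. Versions of the problem with tolerance and in abstract convexity spaces are treated in \cite{So} and \cite{KS}.

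For given $k<r$, the cases of equality listed above cover only finitely many dimensions. Perles and Sigron raised the possibility that this is unavoidable, that is, that $T(d,r,k)<T(d,r)$ for any $2\le k<r$ and all large $d$. Our main result shows that this is not so, even for $k$ as small as $r^{2/3+o(1)}$.

\begin{thm}\label{thm:main}
Let $r\ge2$ and $170\,(r\ln r)^{2/3}\le k\le r$. Then for every dimension $d\ge1$,
\[T(d,r,k)=T(d,r)=(d+1)(r-1)+1.\]
\end{thm}

The constant has not been optimized, and the hypothesis can be met only when $r$ exceeds $2\cdot10^9$. For arbitrary $r$, a short argument with the same family of examples gives the following complement.

\begin{thm}\label{thm:second}
Let $2\le k\le r$ and $d+1\le\lfloor (k+1)^2/4\rfloor$. Then $T(d,r,k)=T(d,r)$.
\end{thm}

To compare the ranges, fix $k$. The main theorem of \cite{PS} covers $d+1\le 2k-1$. Theorem~\ref{thm:second} covers more dimensions than this as soon as $k\ge6$. Theorem~\ref{thm:main} covers all dimensions, for $r$ up to a constant multiple of $k^{3/2}/\ln k$. Together, our two theorems replace the threshold $\lfloor\frac{d+3}{2}\rfloor$ by
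\[\min\bigl\{\,2\sqrt{d+1}-1,\ 170\,(r\ln r)^{2/3}\,\bigr\}.\]

Our examples consist of $d+1$ small clusters of $r-1$ points, one near each vertex of a simplex. Two ideas come from \cite{PS}. The first is to use $d+1$ groups of $r-1$ points and to disable a group by adding a part that misses it. The second is to average over sets of parts. Coordinates of very different magnitudes are a familiar device, used for instance in \cite{BMN}. The count in Section~\ref{sec:second} is close to those for the suitable families of orders of Dushnik \cite{Du} and Spencer \cite{Sp}. The dimension is eliminated by a reduction to monotone paths in a grid, a random choice of the clusters, and Menger's theorem.

\section{Proof of Theorem \ref{thm:main}}

Put $n=d+1$, and let $e_1,\ldots,e_n$ be the standard basis of $\R^n$. Suppose we are given an \emph{array} $\xi$ of nonnegative numbers $\xi_{l,i}(a)$, where $l,i\in[n]$ and $a\in[r-1]$. For $t>1$ and $\varepsilon>0$ define
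\[v_{l,a}=e_l+\varepsilon\sum_{i=1}^n t^{il}\,\xi_{l,i}(a)\,e_i ,\]
and let $x_{l,a}$ be $v_{l,a}$ divided by the sum of its coordinates. These $T(d,r)-1$ points lie in a hyperplane of $\R^n$, which we identify with $\R^d$. We call $x_{l,1},\ldots,x_{l,r-1}$ the \emph{cluster} $l$.

We regard an $r$-partition as a coloring $\chi:[n]\times[r-1]\to[r]$, with parts $C_j=\{x_{l,a}:\chi(l,a)=j\}$. We shall choose $\xi$, $t$ and $\varepsilon$ so that every coloring admits a nonempty set $J$ of at most $k$ colors with $\bigcap_{j\in J}\conv C_j=\emptyset$. Since $J$ can be enlarged to exactly $k$ colors, this will prove the theorem.

\subsection{A property of the example}

A color is \emph{missing} at $l$ if it does not occur in cluster $l$. Every cluster has a missing color. A \emph{selection} is a map $m:[n]\to[r]$ such that $m(i)$ is missing at $i$ for every $i$.

Let $J\subseteq[r]$. A cluster is \emph{$J$-complete} if all colors of $J$ occur in it. A \emph{weighting} of a $J$-complete cluster $l$ assigns numbers $\eta_l(a)\ge0$ to its points with colors in $J$, with sum $1$ on each of these colors. Given a weighting, we put
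\[\zeta_{l,i}(j)=\sum_{a:\,\chi(l,a)=j}\eta_l(a)\,\xi_{l,i}(a)\qquad(j\in J).\]

\begin{prop}\label{prop:monotone}
For every array $\xi$ there are $t$ and $\varepsilon$ with the following property. Let $\chi$ be a coloring, $m$ a selection, and $J$ a nonempty set of colors with $\bigcap_{j\in J}\conv C_j\ne\emptyset$. Then there are weightings of the $J$-complete clusters, and a nondecreasing map $\gamma$ from $m^{-1}(J)$ to the set of $J$-complete clusters, such that
\begin{equation}\label{eq:serve}
\zeta_{\gamma(i),i}(j)\le(r-1)\,\zeta_{\gamma(i),i}(m(i))\qquad(i\in m^{-1}(J),\ j\in J).
\end{equation}
\end{prop}

\begin{proof}
The conclusion does not involve $t$ or $\varepsilon$, and there are finitely many triples $(\chi,m,J)$. So it suffices to fix a triple and to prove the conclusion under the following assumption: there are arbitrarily large $t$ for which the hulls meet for arbitrarily small $\varepsilon$.

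Fix such a $t$ and $\varepsilon$, and let $b=(b_1,\ldots,b_n)$ be a common point of the hulls. For each $j\in J$ write $b=\sum_{\chi(l,a)=j}y_{l,a}v_{l,a}$, where $0\le y_{l,a}\le1$. In coordinates,
\begin{equation}\label{eq:coord}
b_i=\sum_{a:\,\chi(i,a)=j}y_{i,a}+\varepsilon z_j(i),\qquad
z_j(i)=\sum_{\chi(l,a)=j}y_{l,a}\,t^{il}\,\xi_{l,i}(a).
\end{equation}
If $m(i)\in J$, the first sum is empty for $j=m(i)$. Hence $z_j(i)\le z_{m(i)}(i)$ for all $j\in J$.

Let $\varepsilon\to0$ along a sequence on which $b$ and $y$ converge. The inequalities just found persist, and \eqref{eq:coord} becomes $b_l=\sum_{a:\chi(l,a)=j}y_{l,a}$ for all $l$ and all $j\in J$. So $b_l>0$ only if $l$ is $J$-complete, and $y_{l,a}=b_l\eta_l(a)$ for suitable weightings $\eta_l$. Summing the inequalities over $j\in J$ gives, for $i\in m^{-1}(J)$,
\[\sum_l b_l\,t^{il}F_{l,i}\le0,\qquad\text{where}\quad F_{l,i}=\sum_{j\in J}\bigl(\zeta_{l,i}(j)-\zeta_{l,i}(m(i))\bigr)\]
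and $l$ runs over the $J$-complete clusters.

Put $\omega_{l,i}=b_lt^{il}/\sum_{l'}b_{l'}t^{il'}$. If $i<i'$ and $l>l'$, then
\[\omega_{l,i}\,\omega_{l',i'}=t^{-(i'-i)(l-l')}\,\omega_{l',i}\,\omega_{l,i'}\le 1/t.\]
Now let $t\to\infty$ along a sequence on which $\omega$ and the weightings converge. In the limit we have $\sum_l\omega_{l,i}=1$ and $\sum_l\omega_{l,i}F_{l,i}\le0$. So for each $i\in m^{-1}(J)$ we can choose $\gamma(i)$ with $\omega_{\gamma(i),i}>0$ and $F_{\gamma(i),i}\le0$. The limiting products $\omega_{l,i}\omega_{l',i'}$ vanish for $i<i'$ and $l>l'$, so $\gamma$ is nondecreasing. Finally, $F_{\gamma(i),i}\le0$ implies \eqref{eq:serve}, because all $\zeta_{l,i}(j)$ are nonnegative and $|J|\le r$.
\end{proof}

The plan is now as follows. We choose $\xi$ at random, so that a given pair $(\gamma(i),i)$ is unlikely to satisfy \eqref{eq:serve}. The coloring is chosen after $\xi$, and it can create some maps $\gamma$. We show that, for a suitable set $K$ of colors, it cannot create many disjoint ones. By Menger's theorem a few clusters then meet all of them, and we add to $K$ a missing color of each of these clusters.

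\subsection{The random array}

Put $\lambda=\ln r$ and
\[p=50\Bigl(\frac{\lambda^2}{r}\Bigr)^{1/3},\quad u=\Bigl\lceil\frac{8\lambda}{p}\Bigr\rceil,\quad h=256u,\quad \sigma=\Bigl\lceil\frac{4h}{p}\Bigr\rceil,\quad q=\Bigl\lceil\frac{70h\lambda}{p}\Bigr\rceil .\]
The hypothesis of the theorem gives $r\ge170^3\lambda^2>10^6$. Hence $\lambda>13$ and $r^{-1/3}<p<1/3$. Since $u\le9\lambda/p$, we have
\[q\le 161280\,\lambda^2/p^2+1\le65\,(r\lambda)^{2/3}.\]
Also $2pr=100\,(r\lambda)^{2/3}$. Therefore
\begin{equation}\label{eq:budget}
2pr+q\le k,\qquad h\le\sigma\le \frac{5h}{p}\le\frac{q}{14\lambda}<\frac{r}{100}.
\end{equation}

For each pair $(l,i)\in[n]^2$ we choose a uniformly random permutation $\pi_{l,i}$ of $[\sigma]$ and a \emph{mark} $\rho_{l,i}\in\{0,1,\ldots,r-1\}$. Each nonzero mark has probability $r^{-2}$, and all choices are independent. Define
\begin{equation}\label{eq:array}
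\xi_{l,i}(a)=\begin{cases}
r^{\pi_{l,i}(a)}&\text{if }\rho_{l,i}=0\text{ and }a\le\sigma,\\
1&\text{if }\rho_{l,i}=a,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The permutations will deal with most clusters. The marks will deal with the rare clusters that are colored irregularly.

\subsection{A property of the permutations}

A \emph{profile} consists of sets $S,R\subseteq[n]$, a map $m:S\to[r]$, and, for each $l\in R$, sets $V_l\subseteq U_l\subseteq[\sigma]$ and a map $\chi_l:U_l\to[r]$. Writing $\mu_l$ for the largest size of a fiber of $\chi_l$, we require
\begin{equation}\label{eq:profile}
|V_l|\ge h,\quad |U_l|\le11h,\quad \mu_l\le u,\quad |S|\ge\frac{pn}{2},\quad \sum_{l\in R}\mu_l\le\frac{u|S|}{2}.
\end{equation}

We call $(l,i)\in R\times S$ a \emph{cell}, with row $l$ and column $i$. It is \emph{open} if $\rho_{l,i}\ne0$, or if the maximum of $\pi_{l,i}$ on $V_l\cup\chi_l^{-1}(m(i))$ is attained in $\chi_l^{-1}(m(i))$. A \emph{chain} is a set of cells $(l_1,i_1),\ldots,(l_s,i_s)$ with $i_1<\cdots<i_s$ and $l_1\le\cdots\le l_s$.

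\begin{prop}\label{prop:chains}
With probability greater than $1/2$, no profile has $q$ pairwise disjoint chains of open cells with total size at least $q|S|/2$.
\end{prop}

\begin{proof}
Fix a profile. Different cells are open independently, and $(l,i)$ is open with probability at most
\[\frac1r+\frac{\mu_l}{h}\le\frac{2\mu_l}{h}=:\beta_l .\]
Note that $64\beta_l=\mu_l/(2u)\le1/2$. A chain is determined by its set of columns and by the number of its cells in each row. Using $(1-x)^{-1}\le e^{2x}$ for $0\le x\le1/2$, we obtain
\[W:=\sum_{\text{chains }P}\ \prod_{(l,i)\in P}64\beta_l\le2^{|S|}\prod_{l\in R}\frac1{1-64\beta_l}\le2^{|S|}\exp\Bigl(\sum_{l\in R}\frac{\mu_l}{u}\Bigr)\le4^{|S|}.\]
So the expected number of forbidden $q$-tuples of chains is at most
\[64^{-q|S|/2}\,W^q\le2^{-q|S|}\le2^{-35h\lambda n}\le r^{-24hn}.\]

It remains to count the profiles. There are at most $(r+1)^n$ choices of $S$ and $m$. The data at $l$ can be written as a list of $11h$ entries, all blank if $l\notin R$. A nonblank entry records an element $a\in U_l$, the value $\chi_l(a)$, and whether $a\in V_l$. By \eqref{eq:budget}, the number of profiles is therefore at most
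\[(r+1)^n(2\sigma r+1)^{11hn}\le r^{23hn}.\]
The union bound gives a failure probability of at most $r^{-hn}<1/2$.
\end{proof}

\subsection{A property of the marks}

Let $Q,L\subseteq[n]$. An \emph{$L$-scheme} assigns to each $(l,a)\in L\times[r-1]$ a possibly empty interval $I_{l,a}\subseteq[n]$. The nonempty intervals must be disjoint, and must appear from left to right in the lexicographic order of the pairs $(l,a)$. The scheme is \emph{admissible for $Q$} if $\rho_{l,i}\ne a$ whenever $i\in Q\cap I_{l,a}$. Let $g(Q,L)$ be the maximum of $\sum_{l,a}|Q\cap I_{l,a}|$ over the admissible $L$-schemes. It is nondecreasing in $L$. Put $N=r^7$.

\begin{prop}\label{prop:marks}
With probability greater than $1/2$, for every $Q\subseteq[n]$ and all pairwise disjoint $L_1,\ldots,L_N\subseteq[n]$,
\[\sum_{s=1}^N g(Q,L_s)\le r^4n.\]
\end{prop}

\begin{proof}
We may assume that the sets $L_s$ cover $[n]$. There are $2^nN^n$ choices of $Q,L_1,\ldots,L_N$. Next we count the choices of an $L_s$-scheme for each $s$. The intervals of one scheme can be written in the form $(\alpha,\alpha']$ so that their endpoints form a nondecreasing sequence in $\{0,\ldots,n\}$. Shift the $s$-th sequence by $(s-1)n$ and concatenate. The result is a nondecreasing sequence of $M=2(r-1)n$ integers between $0$ and $Nn$, and the number of these is
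\[\binom{Nn+M}{M}\le\Bigl(e+\frac{eN}{2r-2}\Bigr)^M\le N^M.\]
Altogether there are at most $N^{2rn}=e^{14r\lambda n}$ choices.

Fix a choice in which the sets $Q\cap I_{l,a}$ have total size more than $r^4n$. Each cluster belongs to one scheme, and the intervals of a scheme are disjoint. So the conditions $\rho_{l,i}\ne a$ concern distinct pairs $(l,i)$. They all hold with probability at most $(1-r^{-2})^{r^4n}\le e^{-r^2n}$. Since $e^{(14r\lambda-r^2)n}<1/2$, the claim follows.
\end{proof}

From now on we fix permutations and marks for which the conclusions of Propositions~\ref{prop:chains} and~\ref{prop:marks} both hold. We define $\xi$ by \eqref{eq:array}, and take $t$ and $\varepsilon$ from Proposition~\ref{prop:monotone}.

\begin{prop}\label{prop:rare}
Let $L$ be a random subset of $[n]$ with $\Pr(l\in L)\le1/(2N)$ for every $l$. Then $\E\,g(Q,L)\le2n/r^3$ for every $Q\subseteq[n]$.
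\end{prop}

\begin{proof}
Take independent copies $L_1,\ldots,L_N$ of $L$, and let $L_s'$ consist of the elements of $L_s$ that lie in no other copy. Given $L_s$, each of its elements belongs to $L_s'$ with probability at least $1/2$. Restricting an optimal $L_s$-scheme to $L_s'$ shows that $\E\,g(Q,L_s')\ge\frac12\E\,g(Q,L)$. The sets $L_s'$ are pairwise disjoint, so $\frac N2\,\E\,g(Q,L)\le r^4n$.
\end{proof}

\subsection{The choice of a set of colors}

Let $\chi$ be an arbitrary coloring, and fix a selection $m$. Put $Q_c=m^{-1}(c)$, and choose a color $c_0$ with $|Q_{c_0}|\le n/r$.

Let $\nu_l\ge1$ be the number of colors missing at $l$, and let $n_{l,c}$ be the number of points of color $c$ in cluster $l$. The cluster has $r-1$ points and $r-\nu_l$ colors, so
\begin{equation}\label{eq:surplus}
\sum_{c:\,n_{l,c}\ge1}(n_{l,c}-1)=\nu_l-1.
\end{equation}
Call a point \emph{solitary} if no other point of its cluster has the same color. By \eqref{eq:surplus}, every $n_{l,c}$ is at most $\nu_l$, and fewer than $2\nu_l$ points of cluster $l$ are not solitary.

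For a set $K$ of colors define
\[S=\bigcup_{c\in K\setminus\{c_0\}}Q_c,\qquad U_l=\{a\in[\sigma]:\chi(l,a)\in K\}.\]
Let $V_l$ be the set of those $a\in U_l$ for which $x_{l,a}$ is solitary, and let $\chi_l$ be the restriction of $\chi(l,\cdot)$ to $U_l$. A $K$-complete cluster $l$ is \emph{regular} if
\[\nu_l\le u,\qquad |V_l|\ge h,\qquad |U_l|\le11h,\]
and \emph{irregular} otherwise. Let $R$ and $L$ be the sets of regular and of irregular clusters. Put
\[G=\sum_{c=1}^r g(Q_c,L).\]

\begin{prop}\label{prop:K}
There is a set $K$ with $|K|\le2pr$ and $G<|S|/2$, for which $S$, $R$, $m|_S$ and $(U_l,V_l,\chi_l)_{l\in R}$ form a profile.
\end{prop}

\begin{proof}
Put each color in $K$ independently with probability $p$. We use the Chernoff bounds for a binomial variable $Z$ (see \cite[Chapter 4]{MU}):
\[\Pr\bigl(Z\le\tfrac12\E Z\bigr)\le e^{-\E Z/8},\qquad \Pr(Z\ge2x)\le e^{-x/3}\quad\text{for }x\ge\E Z.\]

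We first show that irregular clusters are rare. If $\nu_l>u$, then $l$ is $K$-complete with probability $(1-p)^{\nu_l}\le e^{-pu}\le r^{-8}$. Now suppose that $\nu_l\le u$. The variable $|V_l|$ is binomial with mean at least $p(\sigma-2u)\ge p\sigma/2\ge2h$. Hence
\[\Pr(|V_l|<h)\le e^{-h/4}\le r^{-8}.\]
The number $Z$ of colors of $K$ among the first $\sigma$ points of the cluster is binomial with mean at most $p\sigma\le5h$. By \eqref{eq:surplus} we have $|U_l|\le Z+u$, so
\[\Pr(|U_l|>11h)\le e^{-5h/3}\le r^{-8}.\]
In both cases $\Pr(l\in L)\le2r^{-8}\le1/(2N)$. Proposition~\ref{prop:rare} now gives $\E G\le2n/r^2$.

Next, $\mu_l\le1+\sum(n_{l,c}-1)$, where the sum is over the colors of $K$ that occur in cluster $l$. The event that $l$ is $K$-complete depends only on the colors missing at $l$, so it is independent of this sum. By \eqref{eq:surplus},
\[\E\bigl(\mu_l\mathbf 1_{\{l\in R\}}\bigr)\le1+p(\nu_l-1)(1-p)^{\nu_l}\le2.\]

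Finally, $\E|S|\ge pn-n/r$ and $\Pr(|K|>2pr)\le e^{-pr/3}\le1/r$. Combining these estimates, and using $4/u\le p/(2\lambda)$, we get
\begin{align*}
\E\Bigl(|S|-2G-\frac2u\sum_{l\in R}\mu_l-n\mathbf 1_{\{|K|>2pr\}}\Bigr)
&\ge pn-\frac nr-\frac{4n}{r^2}-\frac{pn}{2\lambda}-\frac nr\\
&>\frac{pn}2 .
\end{align*}
Choose $K$ for which the expression inside the expectation exceeds $pn/2$. Since $|S|\le n$, we have $|K|\le2pr$. The inequality $G<|S|/2$ and the last two conditions of \eqref{eq:profile} also follow. The first three conditions hold by regularity, since $\mu_l\le\nu_l$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

Fix $K$ as in Proposition~\ref{prop:K}. We enlarge the grid of cells of its profile. The columns are still the elements of $S$, which is nonempty. Each regular cluster $l$ has one row, whose open cells are those of the profile. Each irregular cluster $l$ has $r-1$ rows $(l,a)$, $a\in[r-1]$. The cell in row $(l,a)$ and column $i$ is open if $\rho_{l,i}\ne a$. Rows are ordered by their cluster, and within an irregular cluster by $a$.

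A \emph{path} is a choice of one open cell in every column, such that the row is a nondecreasing function of the column.

\begin{prop}\label{prop:cut}
There is a set $B$ of at most $q-1$ clusters such that every path has a cell in a row of one of these clusters.
\end{prop}

\begin{proof}
Consider a path. For each irregular row $(l,a)$, let $I_{l,a}$ be the smallest interval containing the columns in which the path uses this row. By monotonicity these intervals form an $L$-scheme, and the path uses the row $(l,a)$ in every column of $S\cap I_{l,a}$. So the scheme is admissible for each $Q_c$ with $c\in K\setminus\{c_0\}$. It follows that at most $G$ cells of the path lie in irregular rows. The remaining cells form a chain of open cells of the profile, of size greater than $|S|/2$. By Proposition~\ref{prop:chains}, there are no $q$ pairwise disjoint paths.

Form a directed graph on the open cells, with an arc from each one to every open cell of the next column whose row is the same or later. Our paths are exactly the directed paths from the first column to the last. By Menger's theorem, the maximum number of vertex-disjoint directed paths between two sets of vertices equals the minimum number of vertices meeting all such paths. Hence some set of at most $q-1$ cells meets every path. Let $B$ consist of the clusters of their rows.
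\end{proof}

Put
\[J=K\cup\{c_0\}\cup\{m(l):l\in B\}.\]
By \eqref{eq:budget}, $|J|\le2pr+q\le k$. Suppose that $\bigcap_{j\in J}\conv C_j\ne\emptyset$, and take weightings $\eta_l$ and a map $\gamma$ from Proposition~\ref{prop:monotone}. The domain of $\gamma$ contains $S$. Every value of $\gamma$ is a $J$-complete cluster, so it lies in $R\cup L$ and not in $B$.

For each $J$-complete $l\in L$, choose $a_l$ with $\chi(l,a_l)=c_0$ and $\eta_l(a_l)>0$. For $i\in S$ and $l=\gamma(i)$, choose in column $i$ the row $l$ if $l\in R$, and the row $(l,a_l)$ if $l\in L$. These rows are nondecreasing in $i$. We check that every chosen cell is open.

\begin{enumerate}
\item Let $l\in R$, and suppose that the cell is not open. Then $\rho_{l,i}=0$, and the maximum of $\pi_{l,i}$ on $V_l\cup\chi_l^{-1}(m(i))$ is attained at some $a\in V_l$ whose color $j\in K$ differs from $m(i)$. The point $x_{l,a}$ is solitary, so $\eta_l(a)=1$ and $\zeta_{l,i}(j)=r^{\pi_{l,i}(a)}$. Every point of color $m(i)$ in the cluster either has index in $\chi_l^{-1}(m(i))$, or has index greater than $\sigma$. By \eqref{eq:array}, $\zeta_{l,i}(m(i))\le r^{\pi_{l,i}(a)-1}$. This contradicts \eqref{eq:serve}.

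\item Let $l\in L$, and suppose that the cell is not open, so that $\rho_{l,i}=a_l$. Then $\zeta_{l,i}(c_0)=\eta_l(a_l)>0$. On the other hand $\zeta_{l,i}(m(i))=0$, because $m(i)\ne c_0$. This also contradicts \eqref{eq:serve}.
\end{enumerate}

We have found a path that uses no cluster of $B$, contrary to Proposition~\ref{prop:cut}. Therefore $\bigcap_{j\in J}\conv C_j=\emptyset$. The coloring was arbitrary, so $T(d,r,k)>(d+1)(r-1)$. Tverberg's theorem supplies the opposite bound, and Theorem~\ref{thm:main} is proved. \qed

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

We use the example of the previous section with the array $\xi_{l,i}(a)=r^a$, and with $t$ and $\varepsilon$ from Proposition~\ref{prop:monotone}. Put $s=\lfloor(k+1)/2\rfloor$. The hypothesis then reads $n\le s(k+1-s)$.

Given a coloring, let $A$ be the set of colors that are missing at one or more clusters. If $|A|\le k$, take $J=A$. No cluster is $J$-complete, while $m^{-1}(J)=[n]$ for any selection $m$. So $\bigcap_{j\in J}\conv C_j=\emptyset$ by Proposition~\ref{prop:monotone}.

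Now assume that $|A|>k$. Every cluster contains all $r-|A|$ colors outside $A$, so it has at most $|A|-1$ points with colors in $A$. For an $s$-set $K\subseteq A$, call $x_{l,a}$ \emph{late} if its color lies in $K$ and all colors of $K$ occur among $x_{l,1},\ldots,x_{l,a}$. Among the points of a cluster with colors in $A$, the $b$-th is late for at most $\binom{b-1}{s-1}$ sets $K$. Since
\[\sum_{b=1}^{|A|-1}\binom{b-1}{s-1}=\binom{|A|-1}{s}<\binom{|A|}{s},\]
some $K$ has fewer than $n$ late points in all the clusters together. Some color $c\in K$ then has fewer than $n/s\le k+1-s$ late points. Let $B$ be the set of clusters containing them, so that $|B|\le k-s$.

Choose a cluster $i$ at which $c$ is missing, and a selection $m$ with $m(i)=c$. The set $J=K\cup m(B)$ has at most $k$ colors. Suppose that the corresponding hulls meet, and put $l=\gamma(i)$, with $\gamma$ as in Proposition~\ref{prop:monotone}. This cluster is $J$-complete, so $l\notin B$. Let $a$ be the largest index with $\chi(l,a)=c$. The point $x_{l,a}$ is not late, so some $j\in K$ occurs in cluster $l$ only at indices greater than $a$. Then
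\[\zeta_{l,i}(j)\ge r^{a+1}>(r-1)\,\zeta_{l,i}(c),\]
contrary to \eqref{eq:serve}. This proves Theorem~\ref{thm:second}. \qed

\section{Conclusion}

We have shown that Reay's conjecture holds whenever $k$ is at least the smaller of $2\sqrt{d+1}-1$ and $170\,(r\ln r)^{2/3}$. In particular, for large $r$ it holds in every dimension for all but a vanishing proportion of the values of $k$. Only finitely many intersections of compact sets are required to be empty, so our examples survive small perturbations. They may therefore be taken to consist of distinct points in general position.

We have neither proved nor disproved the conjecture for smaller $k$, and we do not claim that the exponent $2/3$ is optimal. It comes from balancing two costs: about $pr$ colors for the set $K$, and a multiple of $(\ln r)^2/p^2$ further colors for the cut. A natural next question is whether $k\ge C\sqrt r$ suffices in every dimension, for some absolute constant $C$. Together with Theorem~\ref{thm:second}, a positive answer would give a threshold of order $\sqrt{\min\{d,r\}}$.

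\end{document}
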